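# Cavity Optomechanics with a Bose-Einstein Condensate: Exact Normal Mode Splitting and Calibration-Free Determination of the Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the light emitted by a driven cavity that contains a Bose-Einstein condensate (BEC), in the linearized theory with all counter-rotating terms. For one damped condensate mode at zero temperature we find the necessary and sufficient condition for an anti-Stokes doublet, and the exact relation between its peaks and the coupling $G$. For a general condensate the peak distance does not determine $G$, since the same doublet can occur at arbitrarily weak coupling. We show that the two sidebands together do determine it. Our formula holds for any excitation spectrum, any temperature and any stable coupling, and it needs no splitting, no line-shape model and no absolute calibration of the detector. The same data fix the whole excitation spectrum. At zero temperature one sideband suffices, even for an unknown cavity, if the excitation spectrum has a finite sixth moment. This order is optimal.

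**Keywords:** Bose-Einstein condensate, Optomechanics, Normal mode splitting, Sum rules

## I. Introduction

Radiation pressure couples the light in a cavity to mechanical motion, and this coupling is used for cooling, sensing and quantum control [1]. The mechanical element can be a density wave of a BEC [2,3]. At strong coupling the optical and mechanical fluctuations hybridize. The resulting normal mode splitting (NMS) was predicted in Refs. [4,5] and observed in Ref. [6]. It has since been induced by feedback [7] and followed into the ultrastrong regime [8]. For condensates it was studied by Bhattacherjee [9] and by Asjad [10]. Using one condensate mode, Asjad found a doublet in the displacement and emission spectra that disappears at weak coupling. He concluded that the peak distance is proportional to $G$ and can be used to measure it.

Spectral peaks are known to differ from eigenfrequencies [11,12]. Dobrindt *et al.* [5] treated the counter-rotating terms perturbatively and gave the threshold for visible splitting, $G>\sqrt2\kappa$ in our notation. A recent analysis of the spectra near the exceptional point uses the rotating-wave approximation [13]. Spectra of condensates with structured reservoirs were computed in Ref. [14].

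The closest work on the converse problem is the following. Landig *et al.* [15] obtained the light-dressed structure factor of a BEC from the calibrated output of a fast cavity. Ghosh *et al.* [16] proposed to reconstruct a mechanical susceptibility using a calibrated force and negligible backaction. The coupling of a single resonator can be measured against a calibration tone [17]. Sideband asymmetry and backaction correlations give thermometers that need no absolute calibration [18], and we borrow their idea of using quantum noise as the reference.

In this paper we first solve the single-mode splitting problem exactly. We then prove our main result, Eq. (26), which gives $G$ for an arbitrary condensate from the shape of its emission spectrum. The linear-response formalism and the $f$-sum rule that we use are standard [19,20]. The new step is that a universal inequality between the two sidebands is saturated by every condensate.

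Section II introduces the model. Section III derives the spectrum and the exact splitting condition. Section IV treats the arbitrary condensate, and Section V concludes.

## II. Model and Hamiltonian

We consider $N$ atoms coupled dispersively to one cavity mode, with light shift $U_0$ per photon. The cavity has amplitude decay rate $\kappa>0$ and real mean field $c_s$. Its shifted resonance lies above the pump frequency by $\Delta>0$. With $\hbar=1$, the fluctuations are governed by

$$
H=\Delta c^\dagger c+\sum_j\omega_j a_j^\dagger a_j+(c+c^\dagger)F,\qquad F=\frac12\sum_jG_j(a_j+a_j^\dagger). \tag{1}
$$

Here $F$ is the fluctuation of $U_0c_s\sum_i\cos^2(\mathbf k\cdot\mathbf r_i)$. The index $j$, which may be continuous, labels the normal modes of the trapped interacting gas together with any harmonic reservoir that damps it. The gas enters through its excitation spectrum $\rho=\frac14\sum_jG_j^2\delta(\nu-\omega_j)$, or equivalently through the susceptibility

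$$
\chi(z)=\int_0^\infty\frac{2\nu\,d\rho(\nu)}{\nu^2-z^2},\qquad \operatorname{Im}z>0. \tag{2}
$$

By an arbitrary condensate we mean any nonzero positive measure $\rho$ with $\int(\nu+\nu^{-1})\,d\rho<\infty$. Values at real frequency are boundary values from above, and identities between them hold almost everywhere.

Let $\omega_a=4\omega_r$, where $\omega_r$ is the recoil frequency. We define the total coupling $G$ by

$$
M\equiv2\int\nu\,d\rho=\tfrac12G^2\omega_a,\qquad W\equiv2\Delta M=G^2\Delta\omega_a. \tag{3}
$$

The $f$-sum rule [20] gives $G^2=NU_0^2c_s^2\langle\sin^2(2\mathbf k\cdot\mathbf r)\rangle$ for any trap and any velocity-independent interaction. For a smooth cloud this equals $NU_0^2c_s^2/2$, so $G$ is the coupling of Ref. [10].

The Heisenberg-Langevin equations are

$$
\dot c=-(\kappa+i\Delta)c-iF+\sqrt{2\kappa}\,c_{in},\qquad F=F_0-\chi*(c+c^\dagger), \tag{4}
$$

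where $*$ denotes convolution in time and $c_{in}$ is vacuum noise. The free motion $F_0$ is independent of $c_{in}$. Its spectrum is $2\pi(n+1)\rho$ at frequency $\nu$ and $2\pi n\rho$ at $-\nu$, where $n(\nu)\ge0$ is the occupation and $\int n\,d\rho<\infty$. At temperature $T$ we have $n=(e^{\nu/k_BT}-1)^{-1}$.

A single mode with amplitude damping rate $\gamma\geq 0$ corresponds to

$$
\chi(z)=\frac{M}{D_a(z)},\qquad D_a(z)=(\gamma-iz)^2+\omega_a^2. \tag{5}
$$

A reservoir at zero temperature has $n=0$. The white noise used in Ref. [10] is the Markov approximation to this reservoir and corresponds to $n(\nu)=[\gamma^2+(\nu-\omega_a)^2]/(4\nu\omega_a)$.

## III. Dynamics of fluctuations: Exact normal mode splitting

We write

$$
D(z)=(\kappa-iz)^2+\Delta^2,\qquad L_\pm(\omega)=\kappa^2+(\omega\pm\Delta)^2,
$$

so that $|D(\omega)|^2=L_+L_-$. In Fourier space, Eq. (4) gives $c+c^\dagger=X_0-2\Delta F/D$, where $X_0$ is the empty-cavity quadrature, with spectrum $2\kappa/L_-$. Therefore

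$$
F=R\left(\frac{F_0}{\chi}-X_0\right),\qquad \frac1R=\frac1\chi-\frac{2\Delta}{D}. \tag{6}
$$

The dressed susceptibility $R$ contains the optical spring and the optical damping to all orders. We assume throughout that

$$
2\Delta\chi(0)<\kappa^2+\Delta^2. \tag{7}
$$

This is the stability condition. Indeed, for $z=\omega+iy$ in the first quadrant we have $\operatorname{Im}\chi>0$, and hence

$$
-\operatorname{Im}\frac1R=J+\frac{4\Delta\omega(\kappa+y)}{|D|^2}>0,\qquad J\equiv-\operatorname{Im}\frac1\chi. \tag{8}
$$

The second quadrant follows from $R(-z^*)=R(z)^*$. On the imaginary axis $1/R(iy)$ increases to infinity with $y$. Thus $R$ has no pole in the upper half-plane if (7) holds, whereas the reverse inequality produces a growing mode.

We need three properties of $R$. First, Eq. (8) shows that in the first quadrant

$$
\operatorname{Im}R>0,\qquad |R(z)|\le\frac{|D(z)|^2}{4\kappa\Delta\operatorname{Re}z}. \tag{9}
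$$

Second, dominated convergence in Eq. (2) gives, uniformly in each sector $0<\theta\le\arg z\le\pi/2$,

$$
R(z)\to R(0)\in(0,\infty)\quad(z\to0),\qquad z^2R(z)\to-M\quad(z\to\infty). \tag{10}
$$

Third, as a function of $z^2$, $R$ is analytic off $[0,\infty)$, is real on the negative axis, and maps the upper half-plane into itself. By the Herglotz representation theorem [21] and Eq. (10), it is the Stieltjes transform of a positive measure of mass $M$ on $[0,\infty)$. This measure is absolutely continuous on $(0,\infty)$ by (9), and has no atom at zero because $R(0)$ is finite. Consequently

$$
R(z)=\frac2\pi\int_0^\infty\frac{\omega\operatorname{Im}R(\omega)}{\omega^2-z^2}\,d\omega,\qquad M=\frac2\pi\int_0^\infty\omega\operatorname{Im}R\,d\omega. \tag{11}
$$

The output field $c_{out}=\sqrt{2\kappa}\,c-c_{in}$ is the sum of $-i\sqrt{2\kappa}F/(\kappa+i\Delta-i\omega)$ and a term that annihilates the input vacuum. The emission spectrum $S(\omega)=\int dt\,e^{i\omega t}\langle c_{out}^\dagger(0)c_{out}(t)\rangle$ is therefore $2\kappa S_F(-\omega)/L_-(\omega)$, where $S_F(\omega)=\int dt\,e^{i\omega t}\langle F(t)F(0)\rangle$. For $\omega>0$, Eq. (6) gives the anti-Stokes and Stokes sidebands

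$$
S(\omega)=\frac{4\kappa|R|^2}{L_-}\left[\frac{\kappa}{L_+}+Jn\right],\qquad
S(-\omega)=\frac{4\kappa|R|^2}{L_+}\left[\frac{\kappa}{L_-}+J(n+1)\right]. \tag{12}
$$

Sharp lines, or any other singular part of $\rho$, add no further term. On them $\chi\to\infty$, so the locally bounded factor $R/\chi=1+2\Delta R/D$ that multiplies $F_0$ vanishes.

We now take the single mode (5) with $n=0$. With $x=\omega^2$, the anti-Stokes sideband is

$$
S(\omega)=\frac{\kappa^2G^4\omega_a^2}{Q(x)},\qquad Q=|DD_a-W|^2. \tag{13}
$$

We call it a doublet if it has two local maxima at $\omega>0$. Put $x_c=\kappa^2+\Delta^2$, $x_a=\gamma^2+\omega_a^2$, $\sigma=(\kappa+\gamma)^2$, and

$$
\begin{aligned}
m&=\tfrac12(\Delta^2-\kappa^2+\omega_a^2-\gamma^2), & P&=W+d^2-2\kappa^2\Delta^2-2\gamma^2\omega_a^2,\\
d&=\tfrac12(\Delta^2-\kappa^2-\omega_a^2+\gamma^2), & K&=\sigma W+2d(\kappa^2\Delta^2-\gamma^2\omega_a^2).
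\end{aligned} \tag{14}
$$

In terms of $v=x-m$ we have

$$
|D|^2=(v-d)^2+4\kappa^2\Delta^2,\qquad |D_a|^2=(v+d)^2+4\gamma^2\omega_a^2 .
$$

Moreover $\operatorname{Re}(DD_a)=(x_c-x)(x_a-x)-4\kappa\gamma x$ has derivative $2(v-\sigma)$. Differentiating $Q$ gives

$$
\tfrac14Q'=v^3-Pv+K=x^3-3mx^2+(3m^2-P)x-(m^3-mP-K). \tag{15}
$$

A doublet occurs exactly when this cubic has three distinct positive roots in $x$. The roots are real and distinct when the discriminant is positive. They are then all positive exactly when the coefficients alternate in sign. Hence *for any detuning and any damping rates, the sideband is a doublet if and only if*

$$
27K^2<4P^3,\qquad m>0,\qquad P<3m^2,\qquad K+mP<m^3. \tag{16}
$$

The peaks are the outer roots,

$$
\omega_+^2=m+2\sqrt{\tfrac P3}\cos\phi,\qquad \omega_-^2=m+2\sqrt{\tfrac P3}\cos\left(\phi+\tfrac{2\pi}3\right), \tag{17}
$$

where $\phi=\frac13\arccos[-\frac K2(3/P)^{3/2}]$. For $\kappa,\gamma\to0$ they reduce to the lossless frequencies of Ref. [10]. Subtracting the cubic equations obeyed by $v_\pm=\omega_\pm^2-m$, we obtain the exact relation between the peaks and the coupling:

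$$
G^2\Delta\omega_a=v_+^2+v_+v_-+v_-^2-d^2+2\kappa^2\Delta^2+2\gamma^2\omega_a^2. \tag{18}
$$

The last inequality in (16) states that $Q'(0)<0$, that is,

$$
W<W_+\equiv\frac{(\Delta^2-\kappa^2)x_a^2+(\omega_a^2-\gamma^2)x_c^2}{x_c+x_a+4\kappa\gamma}. \tag{19}
$$

Since $W_+<x_cx_a$, and (7) reads $W<x_cx_a$, conditions (16) already imply stability.

At resonance the criterion becomes an interval of couplings. Set $\Delta=\omega_a=1$ and $u=\kappa^2+\gamma^2$. Then $m=1-u/2$, so a doublet requires $u<2$. We also have $d^2=\sigma(\kappa-\gamma)^2/4$ and

$$
P=G^2+d^2-2u,\qquad K=\sigma P+K_0,\qquad K_0=\sigma^2\left[1-\tfrac14(\kappa-\gamma)^2\right]>0 .
$$

The discriminant condition forces $P>0$. Then $K>0$, so the last condition in (16) implies the third. Writing $P=3t^2$ with $t>0$, the discriminant condition becomes $t>t_0$, where $t_0>3\sigma/2$ is the unique positive root of $2t^3-3\sigma t^2=K_0$. Thus *the resonant doublet exists exactly for*

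$$
G_-^2<G^2<W_+,\qquad G_-^2=2u-d^2+3t_0^2. \tag{20}
$$

For small damping $t_0=(\sigma^2/2)^{1/3}[1+O(\sigma^{1/3})]$. Restoring units,

$$
G_-^2=2(\kappa^2+\gamma^2)+\frac{3(\kappa+\gamma)^{8/3}}{(2\omega_a)^{2/3}}+O\!\left(\frac{(\kappa+\gamma)^{10/3}}{\omega_a^{4/3}}\right). \tag{21}
$$

The first term is the known coupled-oscillator threshold [5,11]. The correction is a fractional power of $(\kappa+\gamma)/\omega_a$ and matters even for a narrow cavity. For the parameters of Ref. [10], $\kappa=0.1\,\omega_a$ and $\gamma=0.0263\,\omega_a$, Eq. (20) gives $G_-=0.179\,\omega_a$, while the first term alone gives $0.146\,\omega_a$. At $G=0.2\,\omega_a$ the peaks (17) lie at $0.919\,\omega_a$ and $1.055\,\omega_a$, so their distance is only $0.68\,G$.

The interval (20) is nonempty exactly when the cubic has three distinct real roots at $W=W_+$. There it equals $x(x^2-3mx+3m^2-P_+)$, with

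$$
P_+=\frac{2+u+u^2-(6+u)\kappa^2\gamma^2}{2+u+4\kappa\gamma}+\frac{u^2}4-\kappa^2\gamma^2-2u .
$$

If $P_+>0$, then $K>0$ and $K+mP_+=m^3$ give $P_+<m^2$, so zero is a simple root. The condition is therefore $P_+>3m^2/4$. At fixed $u$, $P_+$ is largest for $\gamma=0$, where

$$
P_+-\tfrac34m^2=\frac{u^3-2u^2-36u+8}{16(2+u)}.
$$

The numerator decreases on $(0,2)$ and vanishes at $u_*=0.2198\ldots$. Hence *a resonant doublet requires*

$$
\sqrt{\kappa^2+\gamma^2}<\sqrt{u_*}\,\omega_a\simeq0.469\,\omega_a, \tag{22}
$$

*and for $\gamma=0$ every cavity obeying this bound shows a doublet at some coupling.*

A resonant doublet also implies that the operating point is not the only mean-field solution. The static shift of the cavity resonance, $h=\chi(0)$, is proportional to the photon number. The pump fixes both $\Delta+h$ and $h(\kappa^2+\Delta^2)$. The other solutions therefore have effective detunings $\Delta'$ that obey

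$$
\Delta'^2-h\Delta'+\kappa^2-h\Delta=0,
$$

and $\Delta'=\Delta$ is not a root, by (7). At $\Delta=\omega_a=1$ the discriminant is $h^2+4h-4\kappa^2$, with $h=G^2/[2(1+\gamma^2)]$. From $t_0>3\sigma/2$ and $d^2\le\sigma^2/4$ we get $G_-^2>2u+6\sigma^2>2\kappa^2(1+\gamma^2)$. Thus $h>\kappa^2$ in the interval (20), and *every resonant doublet is accompanied by two further stationary solutions.* These need not be stable.

## IV. Arbitrary condensate: The coupling from the emitted light

Equation (18) relies on the single-mode line shape, and some such assumption is unavoidable for any rule based on the anti-Stokes peaks. To see this, take any stable condensate and any $0<\lambda<1$, and define

$$
\frac{\lambda}{\chi_\lambda}=\frac1\chi-(1-\lambda)\frac{2\Delta}{D}. \tag{23}
$$

The function $\chi_\lambda$ is $\lambda/(1-\lambda)$ times the dressed susceptibility of the stable condensate $(1-\lambda)\rho$. By Eqs. (10) and (11) it has the form (2), with an admissible measure $\rho_\lambda$ and $M_\lambda=\lambda M$. Equation (6) gives $R_\lambda=\lambda R$, so the new system is stable. At $n=0$ its anti-Stokes sideband is $\lambda^2S(\omega)$, while its coupling is $\sqrt\lambda\,G$. Thus *the entire shape of any zero-temperature anti-Stokes doublet also occurs at arbitrarily weak coupling.* For small $\lambda$ the structure belongs to the excitation spectrum of the gas itself.

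The Stokes sideband removes this ambiguity. Let the recorded spectrum be $I(\omega)=\eta S(\omega)$, where the constant $\eta>0$ contains all losses and gains and is unknown. Given $\kappa$, $\Delta$ and the temperature, we form for $\omega>0$

$$
\begin{aligned}
A(\omega)&=L_+I(-\omega)-L_-I(\omega),\\
B(\omega)&=L_+L_-\,\frac{(n+1)L_-I(\omega)-nL_+I(-\omega)}{L_--4\Delta\omega n}.
\end{aligned} \tag{24}
$$

At zero temperature $B$ is simply $L_+L_-I(\omega)$. For thermal $n$ the denominator has only isolated zeros. Any other known $n$ is allowed if the denominator is nonzero almost everywhere. This includes the white noise of Ref. [10], unless $(\kappa,\Delta)=(\gamma,\omega_a)$.

We insert Eq. (12) and use $L_+-L_-=4\Delta\omega$ together with Eq. (8) at $y=0$. The result is

$$
A=4\kappa\eta\operatorname{Im}R,\qquad B=4\kappa^2\eta|R|^2. \tag{25}
$$

For a single mode, $B/(L_+L_-)$ therefore has the line shape (13), and Eqs. (16)–(22) apply to this combination at any temperature. In general $A$ is linear in $R$ and $B$ is quadratic, while both are linear in $\eta$. This allows $\eta$ to be eliminated.

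**Main result.** *For every condensate satisfying the stability condition (7),*

$$
\boxed{\;G^2=\frac{4}{\pi\kappa\omega_a}\;\frac{\displaystyle\int_0^\infty\omega A(\omega)\,d\omega}{\displaystyle\sup_{\omega>0}\,A(\omega)^2/B(\omega)}\;},\qquad \eta=\sup_{\omega>0}\frac{A^2}{4B}, \tag{26}
$$

*where sup denotes the essential supremum. The same data determine the whole measure $\rho$.*

By Eq. (25), $A^2/(4B)=\eta(\operatorname{Im}R/|R|)^2\le\eta$. This is the universal inequality between the sidebands. We must show that it is always saturated,

$$
\sup_{\omega>0}\frac{\operatorname{Im}R(\omega)}{|R(\omega)|}=1. \tag{27}
$$

For a single mode this is immediate, because $\operatorname{Re}(1/R)$ is continuous and changes sign. In general $R$ may vanish or be discontinuous on the real axis, so we argue in the complex plane.

Suppose that (27) fails. Then for some $0<\varepsilon\le\pi/4$, almost all values $R(\omega)$ with $\omega>0$ lie outside the sector $U=\{w\neq0:|\arg w-\pi/2|<\varepsilon\}$. Put $p=\pi/(2\varepsilon)$ and define

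$$
\varphi(w)=|w|^p\cos[p(\arg w-\pi/2)]\ \text{ in }U,\qquad \varphi(w)=0\ \text{ elsewhere}.
$$

This function is continuous, nonnegative and subharmonic. Hence $\Phi=\varphi\circ R$ is subharmonic in the first quadrant.

On the imaginary axis $R>0$, so $\Phi=0$. In a small half-disc centered at any $\omega>0$, $\Phi$ is bounded by (9), and its nontangential limits vanish almost everywhere on the diameter. It is therefore at most a constant times the harmonic measure of the semicircle, and tends to zero at $\omega$. Thus $\Phi$ tends to zero at every boundary point of the quadrant, except possibly $0$ and $\infty$.

Next we show that $\Phi$ is bounded. Choose $0<\theta<\pi/(3p)$ and $3p<q<\pi/\theta$. By (10), $\Phi\le C_0$ for $\theta\le\arg z\le\pi/2$, with some constant $C_0$. In the remaining wedge, (9) gives $\Phi\le C(|z|^{3p}+|z|^{-p})$. The function

$$
V(z)=(|z|^q+|z|^{-q})\cos[q(\arg z-\theta/2)]
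$$

is harmonic and positive in this wedge, and outgrows $\Phi$ at both ends. The maximum principle gives $\Phi-\delta V\le C_0$ for every $\delta>0$. Hence $\Phi\le C_0$ in the wedge as well.

A bounded subharmonic function that tends to zero at all but finitely many boundary points is nonpositive [22]. Therefore $\Phi\equiv0$. However, on the ray $\arg z=\pi/4$, Eq. (10) gives $R\sim iM/|z|^2$. This lies in $U$ for large $|z|$, so $\Phi>0$ there. The contradiction proves (27), and with it the formula for $\eta$.

We now know $\operatorname{Im}R=A/(4\kappa\eta)$. The second identity in (11), with Eq. (3), gives the formula for $G^2$. The first identity gives $R(z)$. Then $1/\chi=1/R+2\Delta/D$, and Stieltjes inversion of Eq. (2) gives $\rho$. This completes the proof.

The formula for $G$ is unchanged when the spectrum is multiplied by a constant. It applies below the splitting threshold, and also to cavities such as that of Ref. [2], which are far too broad to satisfy (22). Since $A\ge0$, data from a finite window that contains the supremum give a lower bound on $G$.

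Even the temperature need not be known. *Given $\kappa$ and $\Delta$, the recorded spectrum uniquely determines $\eta$, $\rho$ and $G$ among all stable condensates with $n(\nu)=O(\nu^{-4})$ at infinity. It also determines $n$ almost everywhere on the set where $J>0$.*

To prove this, suppose that $(\eta,\rho,n)$ and $(\eta',\rho',n')$ give the same $I$. The definition of $A$ does not involve $n$, so Eqs. (25) and (11) give $\eta R=\eta'R'$. Equating the anti-Stokes sidebands (12) then yields

$$
(\eta'-\eta)\frac{\kappa}{L_+}=\eta J'n'-\eta'Jn. \tag{28}
$$

As a function of $z^2$, $-1/\chi$ maps the upper half-plane into itself. Its Herglotz representation gives $\int_1^\infty J\omega^{-3}d\omega<\infty$, and likewise for $J'$. So $\omega$ times the right side of (28) is integrable at infinity, whereas $\omega/L_+$ is not. Hence $\eta=\eta'$, which implies $R=R'$, $\rho=\rho'$ and $J(n-n')=0$. In particular, the temperature is determined whenever the condensate has intrinsic damping.

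Finally, we ask when one sideband suffices. *Among stable systems with $n=0$ and $\int\nu^6d\rho<\infty$, the shape of the anti-Stokes sideband alone determines $\kappa$, $\Delta$, $G$ and $\rho$. The statement is false if 6 is replaced by any smaller exponent.* This class contains every condensate whose spectrum has bounded support.

For the proof, put $\Psi=MD/R=MD/\chi-W$, so that $S(\omega)=4\kappa^2M^2/|\Psi(\omega)|^2$ for $\omega>0$. Since $|\Psi(-\omega)|=|\Psi(\omega)|$, the sideband gives $|\Psi|$ on the real axis up to a constant. The functions $\kappa-iz\pm i\Delta$ and $-iz$ have positive real part in the upper half-plane, and by (11) so does $-izR$. A function with positive real part is outer, which means that the logarithm of its modulus is the Poisson integral of its boundary values [23]. As a product and quotient of such functions, $\Psi$ is outer too. This is the minimum-phase property familiar from circuit theory. It determines $\Psi$ up to a constant, which is fixed by $\Psi(iy)\sim y^4$.

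Let $\mu_k=(2/M)\int\nu^{k+1}d\rho$ and $s=\mu_4-\mu_2^2$. From Eq. (2),

$$
\frac{\chi(iy)}M=\frac1{y^2}-\frac{\mu_2}{y^4}+\frac{\mu_4}{y^6}-\frac{2}{My^7}\int\nu^6\frac{\nu y}{\nu^2+y^2}\,d\rho .
$$

The last integral tends to zero as $y\to\infty$ by dominated convergence. Hence $M/\chi(iy)=y^2+\mu_2-sy^{-2}+o(y^{-3})$, and

$$
\Psi(iy)=y^4+2\kappa y^3+(x_c+\mu_2)y^2+2\kappa\mu_2y+(x_c\mu_2-s-W)-\frac{2\kappa s}{y}+o(y^{-1}). \tag{29}
$$

The odd powers give $\kappa$, $\mu_2$ and $s$. The even powers then give $x_c$ and $W$, and therefore $\Delta$ and $G$. Finally $\chi=MD/(\Psi+W)$ gives $\rho$.

For optimality, take $\rho$ of bounded support in Eq. (23). At large frequency $\operatorname{Im}\chi_\lambda\sim4\lambda(1-\lambda)\kappa\Delta M^2\omega^{-7}$, so $\rho_\lambda$ has finite moments of every positive order below six. It produces the same sideband shape as $\rho$ with a different coupling.

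## V. Conclusion

We have replaced the proportionality between peak distance and coupling by exact statements. For one condensate mode, Eq. (16) decides when the anti-Stokes sideband splits and Eq. (18) gives the coupling from the peaks. At resonance, splitting is impossible for $\kappa\geq0.469\,\omega_a$. For an arbitrary condensate, Eq. (26) gives the coupling from the uncalibrated shape of the two sidebands, whether or not they split, and the same data determine the excitation spectrum with the backaction removed.

These results are exact within the linearized model (1), with vacuum optical input and a frequency-independent detection factor. We have not analyzed statistical errors. The uniqueness proofs for unknown temperature and for a single sideband use the far tails of the spectrum, and do not by themselves provide noise-robust estimators. Since only the form of Eq. (1) was used, the results also hold for solid resonators with many modes or non-Markovian damping.
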